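\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}_{\beta,\gamma}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Minimax Rate for Conditional Density\\
Estimation under Total Variation Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Neykov and Balakrishnan determined the minimax rate, under a weighted $L_1$
loss, for estimating a conditional density $p_{X|Z}(x|z)$ that is H\"older smooth
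in $x$ and total variation smooth in $z$. We give a short, self-contained proof of
their theorem. For the upper bound we normalize a kernel sum in each bin of $Z$ by
its own mass. This estimator does not change when the sum is rescaled, so it can
be analyzed as an i.i.d.\ average, with no treatment of bin counts or empty bins.
For the lower bound we compare two hypotheses at each point $(x,z)$ and integrate,
with no packing set and no use of Fano's inequality. Both bounds hold for every
sample size and every marginal density $p_Z$, which removes an assumption from the
original lower bound. The proof is also valid at the boundary of the support,
where the original kernel estimator needs a correction for high smoothness.
\end{abstract}

\section{Introduction}

A conditional density records how the whole distribution of a response $X$ changes
with a covariate $Z$. It is harder to estimate where $Z$ is rare, so it is natural
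to weight the error by the distribution of $Z$. One can then hope for a rate of
estimation that does not depend on that distribution at all.

Let $\cX=[0,1]^{d_X}$ and $\cZ=[0,1]^{d_Z}$, with $d_X,d_Z\ge1$ and $d=d_X+d_Z$.
We observe i.i.d.\ pairs $(X_1,Z_1),\dots,(X_n,Z_n)$ with density
$p(x,z)=p_{X|Z}(x|z)p_Z(z)$ on $\cX\times\cZ$. The risk of an estimator $\hat p$
of $p_{X|Z}$ is
\begin{equation}\label{eq:risk}
R(\hat p,p)=\E_p\int_{\cZ}\int_{\cX}
 |\hat p(x|z)-p_{X|Z}(x|z)|\,p_Z(z)\,dx\,dz .
\end{equation}
Li, Neykov and Balakrishnan \cite{LNB} found the order of the minimax value of
\eqref{eq:risk} over a class $\cP$ of conditional densities with smoothness
$\beta$ in $x$ and $\gamma$ in $z$. Our purpose is to give a simpler proof of this
result.

\subsection{Relevant Literature}

The closest work is \cite{LNB} itself. All numbering and comments below refer to
its arXiv version of March 2021. Its upper bound (Theorem 3.5) concerns a kernel
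estimator divided by the number of observations in a bin. To handle this random
denominator, the proof conditions on the set of observations in the bin, applies
the law of total variance, computes an inverse binomial moment, and bounds the
contribution of empty bins by Lagrange multipliers. It also shows that the binned
conditional densities are smooth and bounded. The lower bound (Theorem 4.1)
combines a Varshamov--Gilbert packing, a Kullback--Leibler computation and Fano's
inequality. None of these steps is used here.

Earlier, Gy\"orfi and Kohler \cite{GK} obtained rates for ratios of histograms
under the integrated total variation error. Comparing such a ratio with the one
whose denominator is the true bin probability is a familiar step in the theory of
partitioning estimates, and our upper bound is a variant of it. Bott and Kohler
\cite{BK} studied bandwidth selection for the $L_1$ error, and Akakpo and Lacour
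\cite{AL} used piecewise polynomials to estimate conditional densities. Minimax
results for other losses appear in \cite{Ef,BFR}. More recently, Chang et
al.\ \cite{CJKS} gave a total variation lower bound for jointly H\"older
conditional densities. Norets and Petterson \cite{NP} studied normalized squares
of polynomial series under Hellinger loss. Their model is also invariant under
rescaling, and their lower bound uses sign flips and a covariate density bounded
above and below.

Our tools are classical. Lemma \ref{lem:norm} is a form of the inequality for
normalized vectors of Massera and Sch\"affer \cite{MS}. Truncating and
renormalizing a density estimate is standard \cite{DG}, and Lemma 3.6 of
\cite{LNB} uses the same inequality to make the estimator a proper density after
its risk has been bounded. The sign flips in the lower bound are Assouad's
\cite{As}, and the affinity bound is Le Cam's \cite{LC}; see \cite{De,Ts} for
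textbook accounts. We prove these facts in the form in which we need them.

\subsection{Summary of Results}

We prove the main theorem of \cite{LNB}, namely
\begin{equation}\label{eq:main}
\inf_{\hat p}\sup_{p\in\cP}R(\hat p,p)\asymp r_n,
\qquad r_n:=n^{-1/(d_X/\beta+d_Z/\gamma+2)},
\end{equation}
for all $\beta>0$, all $0<\gamma\le1$ and all dimensions. The upper bound (Theorem
\ref{thm:upper}) is uniform over all marginals $p_Z$ and is attained by a proper
conditional density. The lower bound (Theorem \ref{thm:lower}) holds for each
fixed $p_Z$, whereas \cite{LNB} requires $p_Z$ to be bounded away from zero.

Two observations shorten the proof. The first is that normalization should come at
the start of the analysis. A normalized estimator is scale invariant, so we may
give it whichever denominator we like, including an unknown deterministic one. The
second is that the cost of a sign flip is at most linear in the probability of the
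box where it occurs. These probabilities sum to one, so we never have to control
any of them individually.

\subsection{Notation}

We write $f_z=p_{X|Z}(\cdot|z)$ and $g_+=\max(g,0)$. For functions, $\|\cdot\|_1$
and $\|\cdot\|_2$ are the norms of $L_1(\cX)$ and $L_2(\cX)$. Since $\cX$ has
volume one, $\|g\|_1\le\|g\|_2$. For vectors, $\|\cdot\|_1$ is the $\ell_1$ norm.
We use the usual multi-index notation, and $\ell$ is the largest integer strictly
less than $\beta$. Constants in $\lesssim$ and $\asymp$ do not depend on $n$.

Both bounds use the same grid, with $q$ intervals along each axis of $\cX$ and $m$
along each axis of $\cZ$:
\begin{equation}\label{eq:grid}
q=\lceil r_n^{-1/\beta}\rceil,\qquad m=\lceil r_n^{-1/\gamma}\rceil,\qquad
D=q^{d_X}m^{d_Z}.
\end{equation}
Points on the boundary between grid cells are assigned to one of them. Because
$r_n\le1$ and $r_n^{-d_X/\beta-d_Z/\gamma}=nr_n^2$, we have
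\begin{equation}\label{eq:balance}
1\le r_nq^\beta\le2^\beta,\qquad 1\le r_nm^\gamma\le2,\qquad
nr_n^2\le D\le2^dnr_n^2 .
\end{equation}

\section{Upper Bound}

We first recall the class studied in \cite{LNB}. Fix $\beta,W_1,W_2>0$ and
$0<\gamma\le1$.

\begin{definition}[Smoothness class]
The class $\cP$ consists of all $p=p_{X|Z}\,p_Z$ for which each $f_z$ is an $\ell$
times differentiable density on $\cX$ and
\begin{align}
|D^\alpha f_z(x)-D^\alpha f_z(x')|&\le W_1\|x-x'\|_1^{\beta-\ell}
 \qquad\text{whenever }\|\alpha\|_1=\ell,\label{eq:holder}\\
\|f_z-f_{z'}\|_1&\le W_2\|z-z'\|_1^\gamma,\label{eq:tv}
\end{align}
for all $x,x'\in\cX$ and $z,z'\in\cZ$. The marginal density $p_Z$ is arbitrary.
\end{definition}

For $g\in L_1(\cX)$, let $\cN(g)=g_+/\|g_+\|_1$ if $\|g_+\|_1>0$, and let
$\cN(g)\equiv1$ otherwise. In both cases $\cN(g)$ is a density on $\cX$.

\begin{lemma}[Normalization]\label{lem:norm}
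For every density $f$ on $\cX$, every $g\in L_1(\cX)$ and every $t>0$,
\[
\|\cN(g)-f\|_1\le2\|tg-f\|_1 .
\]
\end{lemma}

\begin{proof}
Since $\cN(tg)=\cN(g)$, we may take $t=1$. We have $g_+=\|g_+\|_1\cN(g)$ almost
everywhere, so
\[
\|\cN(g)-g_+\|_1=\bigl|\,1-\|g_+\|_1\bigr|\le\|f-g_+\|_1 .
\]
Hence $\|\cN(g)-f\|_1\le2\|g_+-f\|_1$. Finally, $|g_+-f|\le|g-f|$ because $f\ge0$.
\end{proof}

Divide $\cZ$ into $m^{d_Z}$ cubes of side $1/m$, which we call bins. Given a
measurable kernel $K:\cX\times\cX\to\R$, define
\begin{equation}\label{eq:est}
\hat p(\cdot|z)=\cN\Bigl(\sum_{i:\,Z_i\in A}K(\cdot,X_i)\Bigr)
\qquad\text{for $z$ in the bin $A$}.
\end{equation}
We write $Kf(x)=\int_{\cX}K(x,y)f(y)\,dy$.

\begin{proposition}[Risk for a general kernel]\label{prop:risk}
Let $p$ satisfy \eqref{eq:tv}. Suppose that $\|Kf_z-f_z\|_1\le b$ for all $z$ and
$\|K(\cdot,y)\|_2^2\le V$ for all $y$. Then, for any integer $m\ge1$, the
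estimator \eqref{eq:est} satisfies
\[
R(\hat p,p)\le2\Bigl(b+W_2(d_Z/m)^\gamma+\sqrt{Vm^{d_Z}/n}\Bigr).
\]
\end{proposition}

We take $K$ to be the projection onto piecewise polynomials. Let $e_1,\dots,e_J$
be an orthonormal basis, in $L_2(\cX)$, of the polynomials of degree at most
$\ell$, and put $\kappa=\max_{x\in\cX}\sum_je_j(x)^2$. This constant depends only
on $\ell$ and $d_X$. Divide $\cX$ into $q^{d_X}$ cubes $Q$ of side $1/q$, with
lower corners $x_Q$, and set
\begin{equation}\label{eq:kernel}
e_{Q,j}(x)=q^{d_X/2}e_j\bigl(q(x-x_Q)\bigr)\ind(x\in Q),\qquad
K(x,y)=\sum_{Q,j}e_{Q,j}(x)e_{Q,j}(y).
\end{equation}

\begin{theorem}[Upper bound]\label{thm:upper}
With the grid \eqref{eq:grid} and the kernel \eqref{eq:kernel}, the estimator
\eqref{eq:est} satisfies, for all $n\ge1$,
\[
\sup_{p\in\cP}R(\hat p,p)\le
2\bigl(W_1d_X^\beta+W_2d_Z^\gamma+\sqrt{2^d\kappa}\,\bigr)\,r_n .
\]
\end{theorem}

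\noindent{\bf Remarks:}
\begin{enumerate}
\item Lemma \ref{lem:norm} holds for every sample, including one that leaves a bin
empty. This is why empty bins need no separate argument.
\item The same argument covers the convolution estimator of \cite{LNB}. For
$\beta>1$ that estimator can have too large a bias at the boundary of $\cX$, a
problem that the kernel \eqref{eq:kernel} does not have. Appendix \ref{app} gives
the details. It is not needed for \eqref{eq:main}.
\end{enumerate}

\section{Minimax Lower Bound}

Let $\cP(p_Z)$ denote the members of $\cP$ with marginal density $p_Z$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $p_Z$ be any density on $\cZ$, and let $0<a\le\int_{\cZ}\min(p_Z,1)\,dz$.
There is a constant $c>0$, depending only on $a,\beta,W_1,W_2,d_X,d_Z$, such that
for all $n\ge1$,
\[
\inf_{\hat p}\sup_{p\in\cP(p_Z)}R(\hat p,p)\ge c\,r_n .
\]
\end{theorem}

\noindent{\bf Remarks:}
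\begin{enumerate}
\item Theorems \ref{thm:upper} and \ref{thm:lower} together give \eqref{eq:main}.
They also show that knowing $p_Z$ does not improve the rate.
\item If $p_Z\ge c_0>0$, we may take $a=c_0$ and recover Theorem 4.1 of
\cite{LNB}. However, $\int\min(p_Z,1)\,dz$ is positive for every density,
including those that are unbounded or vanish on most of $\cZ$.
\end{enumerate}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:risk}}

Bins of probability zero do not contribute to the risk. Fix a bin $A$ with
$w_A=\mathbb P(Z\in A)>0$ and a point $z\in A$. Apply Lemma \ref{lem:norm} with
$t=1/(nw_A)$, which the estimator does not need to know. This gives
\begin{equation}\label{eq:oracle}
\|\hat p(\cdot|z)-f_z\|_1\le2\|g_A-f_z\|_1,\qquad
g_A:=\frac1n\sum_{i=1}^n\frac{\ind(Z_i\in A)}{w_A}K(\cdot,X_i).
\end{equation}
The function $g_A$ is an average of $n$ i.i.d.\ terms. Its mean is
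$w_A^{-1}\int_AKf_{z'}\,p_Z(z')\,dz'$, a weighted average of the functions
$Kf_{z'}$ with $z'\in A$. Therefore
\[
\|\E g_A-f_z\|_1
\le\sup_{z'\in A}\bigl(\|Kf_{z'}-f_{z'}\|_1+\|f_{z'}-f_z\|_1\bigr)
\le b+W_2(d_Z/m)^\gamma .
\]
By Cauchy--Schwarz and independence,
\[
\bigl(\E\|g_A-\E g_A\|_1\bigr)^2\le\int_{\cX}\operatorname{var}g_A(x)\,dx
\le\frac{\E\bigl[\ind(Z_1\in A)\|K(\cdot,X_1)\|_2^2\bigr]}{nw_A^2}
\le\frac V{nw_A}.
\]
Insert these two bounds in \eqref{eq:oracle} and integrate over $z$ against $p_Z$.
The result follows because $\sum_Aw_A=1$ and, by Cauchy--Schwarz,
$\sum_A\sqrt{w_A}\le\sqrt{m^{d_Z}}$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

The functions $e_{Q,j}$ are orthonormal, so
$\|K(\cdot,y)\|_2^2=\sum_{Q,j}e_{Q,j}(y)^2\le\kappa q^{d_X}=:V$.

Let $f=f_z$, and let $T_v$ be its Taylor polynomial of degree $\ell$ at $v$. By
Taylor's formula and \eqref{eq:holder}, for some $\xi$ on the segment from $v$ to
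$x$,
\begin{equation}\label{eq:taylor}
|f(x)-T_v(x)|=\Bigl|\sum_{\|\alpha\|_1=\ell}\frac{(x-v)^\alpha}{\alpha!}
\bigl(D^\alpha f(\xi)-D^\alpha f(v)\bigr)\Bigr|\le W_1\|x-v\|_1^\beta .
\end{equation}
Let $T$ equal $T_{x_Q}$ on each cube $Q$. Since $Kf$ is the best $L_2$
approximation to $f$ by piecewise polynomials of degree at most $\ell$,
\[
\|Kf-f\|_1\le\|Kf-f\|_2\le\|T-f\|_2\le W_1(d_X/q)^\beta=:b .
\]
Proposition \ref{prop:risk} and \eqref{eq:balance} now give the theorem. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

\paragraph{The hypotheses.}
Choose a smooth function $\chi:\R^d\to[0,1]$ with compact support in
$(0,\frac12)\times(0,1)^{d-1}$ and $\int\chi\ge\frac12-\frac a4$. Put
$\phi(u)=\chi(u)-\chi(u_1-\frac12,u_2,\dots,u_d)$. Then $\phi$ has compact support
in $(0,1)^d$, and
\[
|\phi|\le1,\qquad\int\phi(u)\,du_1=0,\qquad\int|\phi|\ge1-a/2 .
\]
The grid divides $\cX\times\cZ$ into $D$ boxes $B_k$ of volume $1/D$, indexed by
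$k\in\{0,\dots,q-1\}^{d_X}\times\{0,\dots,m-1\}^{d_Z}$. For signs
$\omega=(\omega_k)\in\{\pm1\}^D$, define
\[
F_\omega(u)=\sum_k\omega_k\,\phi(u-k),\qquad
p^\omega(x|z)=1+\eps F_\omega(qx,mz),
\]
so that the $k$th summand contributes only on $B_k$. Here
\[
\eps=\tau r_n,\qquad
\tau=\min\Bigl\{\frac{W_1}{2^{\beta+1}M},\ \frac{W_2}{4M},\ \sqrt{a/8}\Bigr\},
\qquad M=\max_{\|\alpha\|_1\le\ell+1}\sup|D^\alpha\phi| .
\]
Since $\eps<1$, each $p^\omega(\cdot|z)$ is a density. The summands of $F_\omega$
have disjoint supports, so its derivatives of order at most $\ell+1$ are also
bounded by $M$. Hence, for $\|\alpha\|_1\le\ell$ and $0<s\le1$,
\[
|D^\alpha F_\omega(u)-D^\alpha F_\omega(v)|\le2M\min(1,\|u-v\|_1)
\le2M\|u-v\|_1^s .
\]
Taking $\|\alpha\|_1=\ell$ and $s=\beta-\ell$ gives \eqref{eq:holder} with
constant $2M\eps q^\beta$. Taking $\alpha=0$ and $s=\gamma$ gives \eqref{eq:tv}
with constant $2M\eps m^\gamma$. By \eqref{eq:balance} these constants are at most
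$W_1$ and $W_2$, so $p^\omega p_Z\in\cP(p_Z)$.

\paragraph{Flipping one sign.}
Let $\nu$ be the probability measure $p_Z(z)\,dx\,dz$. Under $\omega$, the sample
has density $L_\omega=\prod_ip^\omega(X_i|Z_i)$ with respect to $\nu^n$. Let
$\omega'$ be $\omega$ with its $k$th sign reversed. Outside $B_k$ we have
$p^\omega=p^{\omega'}$. On $B_k$ these two functions have average $1$ and product
at least $1-\eps^2$. Thus
\[
\sqrt{p^\omega p^{\omega'}}\ge\tfrac12(p^\omega+p^{\omega'})-\eps^2\ind_{B_k},
\qquad\text{and so}\qquad
\int\sqrt{p^\omega p^{\omega'}}\,d\nu\ge1-\eps^2\nu(B_k).
\]
For $s,t\ge0$ we have $\sqrt{st}\le\min(s,t)+\frac14\max(s,t)$, and hence
$\min(s,t)\ge\sqrt{st}-\frac14(s+t)$. It follows that
\begin{equation}\label{eq:overlap}
\int\min(L_\omega,L_{\omega'})\,d\nu^n
\ge\bigl(1-\eps^2\nu(B_k)\bigr)^n-\tfrac12\ge\tfrac12-n\eps^2\nu(B_k).
\end{equation}

\paragraph{The error at one point.}
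Put $\Phi(x,z)=|F_\omega(qx,mz)|$, which does not depend on $\omega$. It satisfies
$0\le\Phi\le1$ and $\iint\Phi\ge1-a/2$. Fix an estimator $\hat p$ and a point
$(x,z)\in B_k$. At this point $|p^\omega-p^{\omega'}|=2\eps\Phi$, so the triangle
inequality gives
\[
\E_\omega|\hat p-p^\omega|+\E_{\omega'}|\hat p-p^{\omega'}|
\ge2\eps\Phi\int\min(L_\omega,L_{\omega'})\,d\nu^n .
\]
Average over $\omega$, and use \eqref{eq:overlap} and $\Phi\le1$, to obtain
\begin{equation}\label{eq:point}
H(x,z):=2^{-D}\sum_\omega\E_\omega|\hat p(x|z)-p^\omega(x|z)|
\ge\eps\bigl(\tfrac12\Phi(x,z)-n\eps^2\nu(B_k)\bigr).
\end{equation}

\paragraph{Integrating.}
Let $\mu(z)=\min(p_Z(z),1)$. Since $\mu\le1$, we have $\iint_{B_k}\mu\le1/D$ and
\[
\iint\Phi\mu\ge\iint\mu-\iint(1-\Phi)\ge a/2 .
\]
Now integrate \eqref{eq:point} against $\mu$. Using $H\ge0$, $\mu\le p_Z$ and
$\sum_k\nu(B_k)=1$, we get
\[
\max_\omega R(\hat p,p^\omega p_Z)\ge\iint Hp_Z\ge\iint H\mu
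\ge\eps\Bigl(\frac a4-\frac{n\eps^2}D\Bigr).
\]
By \eqref{eq:balance}, $n\eps^2/D\le\tau^2\le a/8$. The theorem therefore holds
with $c=a\tau/8$. \qed

\section{Discussion}

We have derived the rate \eqref{eq:main} from Taylor's formula, the variance of an
i.i.d.\ average and a two-point comparison. Beyond the overlap $a$ that sets the
constant in the lower bound, each half of the proof uses one fact about $p_Z$: the
probabilities of the cells of a partition sum to one.

The paper \cite{LNB} also contains an impossibility theorem and an adaptive
selection rule, which are separate results that we have not revisited. The
estimator \eqref{eq:est} is a proper conditional density, so it can serve directly
as a candidate in that rule.

\appendix

\section{The Convolution Estimator}\label{app}

Let $G\in L_2(\R^{d_X})$ satisfy $\int(1+\|u\|_1^\beta)|G(u)|\,du<\infty$,
$\int G=1$, and $\int u^\alpha G(u)\,du=0$ for $1\le\|\alpha\|_1\le\ell$. This
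covers all the kernels allowed in \cite{LNB}. Put
$K(x,y)=h^{-d_X}G((y-x)/h)$. The estimator of \cite{LNB} is
\[
\tilde p(\cdot|z)=\frac1{N_A}\sum_{i:\,Z_i\in A}K(\cdot,X_i)
\qquad\text{for }z\in A,
\]
where $N_A=\#\{i:Z_i\in A\}$ and $0/0=0$. Its truncated and renormalized version
is our estimator \eqref{eq:est} for this $K$.

\begin{corollary}\label{cor}
Let $p\in\cP$, $h\asymp r_n^{1/\beta}$ and $m\asymp r_n^{-1/\gamma}$. Suppose that
either (i) $\beta\le1$, or (ii) each $f_z$, extended by zero, satisfies
\eqref{eq:holder} on all of $\R^{d_X}$. Then $R(\hat p,p)\lesssim r_n$ and
$R(\tilde p,p)\lesssim r_n$, uniformly in $p$.
\end{corollary}

\begin{proof}
We may take $V=h^{-d_X}\int G^2$. Extend $f=f_z$ by zero, so that
\[
Kf(x)-f(x)=\int G(u)\bigl(f(x+hu)-f(x)\bigr)\,du .
\]
In case (ii), \eqref{eq:taylor} and the vanishing moments of $G$ give
$b\lesssim h^\beta$. In case (i), the difference in the integrand is at most
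$W_1\|hu\|_1^\beta$ in absolute value when $x+hu\in\cX$. The remaining $x\in\cX$
form a set of volume at most $\min(1,\|hu\|_1)\le\|hu\|_1^\beta$. Moreover
$f\le1+W_1d_X^\beta$, by \eqref{eq:holder} and $\int f=1$. So again
$b\lesssim h^\beta$, and Proposition \ref{prop:risk} gives
$R(\hat p,p)\lesssim r_n$.

For $z\in A$, the function in \eqref{eq:oracle} is
$g_A=\frac{N_A}{nw_A}\tilde p(\cdot|z)$, and $\|\tilde p(\cdot|z)\|_1\le\int|G|$.
Since $N_A$ has mean $nw_A$ and variance at most $nw_A$,
\[
\E\|\tilde p(\cdot|z)-g_A\|_1\le\E\Bigl|1-\frac{N_A}{nw_A}\Bigr|\int|G|
\le\frac{\int|G|}{\sqrt{nw_A}} .
\]
Integrating against $p_Z$ adds at most $\sqrt{m^{d_Z}/n}\int|G|\lesssim r_n$ to
the bound for $g_A$ in the proof of Proposition \ref{prop:risk}.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item A condition such as (ii) is needed when $\beta>1$. The bias calculation in
\cite{LNB} expands $f(x+hu)$ even when $x+hu\notin\cX$, and its Theorem 3.5 can
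fail if smoothness is assumed only on $\cX$. For example, let $d_X=1$, $\beta=2$,
$G=\frac12\ind_{[-1,1]}$ and $h\le\frac12$, and let $X$ be uniform and independent
of $Z$. Given $Z_1,\dots,Z_n$, the mean of $\tilde p(x|z)$ at $x\in[0,h]$ is
$(x+h)/(2h)$ in an occupied bin and $0$ in an empty one. By Jensen's inequality,
$R(\tilde p,p)\ge h/4\asymp r_n^{1/2}$. Theorem \ref{thm:upper} shows that the
rate \eqref{eq:main} is nevertheless correct on the whole class.
\item Theorem 3.5 of \cite{LNB} prints the number of bins per axis as
$m\asymp r_n^{-1}$. The choice that balances the error terms is
$m\asymp r_n^{-1/\gamma}$, which is also the one used in the lower bound there.
\end{enumerate}

\end{document}
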